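# Finite-dimensional representations of the quantum Serre relations of affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Terwilliger classified the finite-dimensional irreducible modules for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$ on which neither generator is nilpotent. We remove both the non-nilpotency hypothesis and the restriction to $\widehat{\mathfrak{sl}}_2$, and obtain all finite-dimensional irreducible modules for the positive part of every quantum affine algebra, twisted or untwisted, when $q$ is not a root of unity. We also treat reducible modules. Outside type $A_1^{(1)}$, every tuple of matrices satisfying the affine $q$-Serre relations has a unique decomposition $x_i=E_i+y_iK_i$, where $E_i,K_i$ come from a type 1 action of the full quantum affine algebra and $(y_i)$ is a triangularizable solution commuting with that action.

## 1. Introduction

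### 1.1. Setting

Let $\mathbb K$ be an algebraically closed field, and let $q\in\mathbb K^\times$ not be a root of unity. The characteristic is arbitrary unless stated otherwise. Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix of affine type. Choose coprime positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and put $q_i=q^{d_i}$. For a tuple $x=(x_i)_{i\in I}$ and $i\ne j$, put
$$\operatorname{Ser}_{ij}(x)=\sum_{r=0}^{1-a_{ij}}(-1)^r\begin{bmatrix}1-a_{ij}\\ r\end{bmatrix}_{q_i}x_i^{1-a_{ij}-r}x_jx_i^r .$$
Let $A=U_q^+$ be the algebra with generators $x_i$ and the *Serre relations* $\operatorname{Ser}_{ij}(x)=0$. In type $A_1^{(1)}$, where $I=\{0,1\}$, these are the cubic $q$-Serre relations.

The quantum affine algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$. The $K_i$ commute, the tuples $E$ and $F$ satisfy the Serre relations, and
$$K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.$$
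Modules are finite-dimensional unless stated otherwise. Let $\mathcal C$ be the category of type 1 $U$-modules. These are the modules $X=\bigoplus_{\mu\in\mathbb Z^I}X_\mu$ with $K_i=q_i^{\mu_i}$ on $X_\mu$.

If $L\in\mathcal C$ and $c\in\mathbb K^I$ satisfies the Serre relations, then $x_i\mapsto E_i+c_iK_i$ defines an $A$-module $L_c$ (Lemma 2.1).

A subset $S\subseteq I$ is *independent* if $a_{ij}=0$ for all distinct $i,j\in S$. An irreducible $A$-module is *NonNil* if no $x_i$ is nilpotent on it. We call an $A$-module *regular* if it has no NonNil composition factor. **Outside type $A_1^{(1)}$ every module is regular** (Lemma 2.2).

### 1.2. Previous results

**Theorem (Ito–Terwilliger [IT1]).** *Assume type $A_1^{(1)}$ and $\operatorname{char}\mathbb K=0$. For irreducible $L\in\mathcal C$, write its Drinfeld polynomial, normalized as in [IT1], as $P_L(z)=\prod_s(1-b_sz)$ with all $b_s\neq0$. The NonNil irreducible $A$-modules are, without repetition, the $L_c$ with $L$ irreducible, $c_0c_1\ne0$, and*
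$$b_s\ne q(q-q^{-1})^2c_0c_1\quad\text{for all }s. \tag{$*$}$$

They state this for $c=(1,1)$. The general case follows by the rescaling $E_i\mapsto E_i/c_i$, $F_i\mapsto c_iF_i$, which replaces $P_L(z)$ by $P_L(z/(c_0c_1))$. The pair $c$ is called the *type* of the module.

Related work goes in three directions.

* Tridiagonal pairs were classified in [IT2] for $q$ not a root of unity, and in [INT] over every algebraically closed field. These results concern two diagonalizable operators acting irreducibly.
* Benkart–Terwilliger [BT] for $\widehat{\mathfrak{sl}}_2$, and Bowman [B] for all affine types, identified the irreducible modules of the Borel subalgebra $\langle E_i,K_i^{\pm1}\rangle$ with those of $U$, up to rescaling, in characteristic 0. There the $K_i$ are part of the given data.
* In untwisted types and characteristic 0, irreducible $U$-modules remain irreducible over $U_q^+$; see [CG], [HJ] and [AV, §6]. Appel–Vlaar [AV] prove generic irreducibility over a class of modified nilpotent subalgebras. These results start from a given $U$-module.

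To my knowledge, the finite-dimensional irreducible $A$-modules have not previously been completely classified in any affine type.

### 1.3. New results

**Theorem A.** *In every affine type, the regular irreducible $A$-modules are, without repetition, the modules $L_c$, where $L\in\mathcal C$ is irreducible and $\{i:c_i\ne0\}$ is independent. Outside type $A_1^{(1)}$ these are all the finite-dimensional irreducible $A$-modules.*

In type $A_1^{(1)}$ and characteristic 0, Theorem A and [IT1] together show that the irreducible $A$-modules correspond bijectively to the pairs $(L,c)$ with $L$ irreducible and $c\in\mathbb K^2$ satisfying $(*)$. The condition $c_0c_1\ne0$ is simply deleted.

The irreducibility of $L_c$ is close to the restriction results above. The main new point of Theorem A is that no other irreducible modules exist.

A *Jordan decomposition* of an $A$-module $V$ consists of a type 1 $U$-module structure on $V$ and $U$-endomorphisms $y_i$ of $V$ such that:

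* the $y_i$ satisfy the Serre relations and are simultaneously triangularizable;
* $x_i=E_i+y_iK_i$ for all $i$.

Conversely, by Lemma 2.1, any object of $\mathcal C$ with such endomorphisms defines an $A$-module by this formula.

**Theorem B.** *In every affine type, every regular $A$-module has a unique Jordan decomposition. A linear map between regular modules is $A$-linear if and only if it is $U$-linear and intertwines the $y_i$. On each regular module, the operators $E_i,F_i,K_i^{\pm1},y_i$ are noncommutative polynomials in the $x_j$.*

Thus, outside type $A_1^{(1)}$, the whole category of finite-dimensional $A$-modules is isomorphic to the category of objects of $\mathcal C$ equipped with a commuting triangularizable action of $A$.

Finally, we extend the Ito–Terwilliger correspondence itself to reducible modules.

**Theorem C.** *Assume type $A_1^{(1)}$, $\operatorname{char}\mathbb K=0$ and $c_0c_1\ne0$. The formula $x_i=E_i+y_iK_i$ gives an isomorphism between the following categories:*

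1. *triples $(X,y_0,y_1)$, where $X\in\mathcal C$ has all composition factors satisfying $(*)$, and $y_0,y_1$ are commuting $U$-endomorphisms with $y_i-c_i$ nilpotent;*
2. *$A$-modules all of whose composition factors are NonNil of type $c$.*

The proofs of Theorems A and B do not use [IT1]. Their outside inputs are the Hopf structure of $U$, the representation theory of $U_q(\mathfrak{sl}_2)$ [J, Ch. 2], and two facts about affine Cartan matrices [K, Ch. 4]:

* **(K1)** There are positive integers $a_i^\vee$ with $\sum_i a_i^\vee a_{ij}=0$ for all $j$.
* **(K2)** Outside type $A_1^{(1)}$, if $a_{ij}<0$ then $a_{ij}=-1$ or $a_{ji}=-1$.

For Theorem A we must construct the $K_i$. We do so by intersecting two filtrations, as in the split decomposition of Ito–Tanabe–Terwilliger [ITT]. Eigenspaces now provide at most one of the two filtrations. The missing ones come from a bound on the weights of words that act nontrivially (Lemma 3.2). Theorem B then follows by a deformation argument.

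## 2. Preliminaries

Put $\alpha_j=(a_{ij})_{i\in I}\in\mathbb Z^I$. The *level* of $\mu\in\mathbb Z^I$ is $\sum_i a_i^\vee\mu_i$. By (K1), each $\alpha_j$ has level 0.

### 2.1. The Serre relations

Let $\ell$ and $\rho$ denote left and right multiplication by $x_i$. The $q$-binomial theorem gives
$$\operatorname{Ser}_{ij}(x)=\prod_{r=0}^{-a_{ij}}\bigl(\ell-q_i^{a_{ij}+2r}\rho\bigr)\,x_j. \tag{1}$$
The next lemma is the standard skew-primitivity of the Serre elements.

**Lemma 2.1.** *Let $e_l,k_l,y_l$ $(l\in I)$ be elements of an algebra. Suppose that the $k_l$ commute, that $k_le_m=q_l^{a_{lm}}e_mk_l$, and that each $y_l$ commutes with all $e_m,k_m$. Then*
$$\operatorname{Ser}_{ij}(e+yk)=\operatorname{Ser}_{ij}(e)+\operatorname{Ser}_{ij}(y)\,k_i^{1-a_{ij}}k_j .$$

*Proof.* Apply the product in (1), with $x_i=e_i+y_ik_i$, to $e_j$ and to $y_jk_j$ separately.

For $e_j$, apply the factors in the order $r=0,1,\dots$. Inductively, the element $u$ obtained after $r$ factors satisfies $y_ik_iu=q_i^{a_{ij}+2r}uy_ik_i$. Hence $y_ik_i$ drops out of the next factor, and the final result is $\operatorname{Ser}_{ij}(e)$.

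For $y_jk_j$, use the opposite order. After $s$ factors the element $u$ is a polynomial in $y_i,y_j$ times $k_i^sk_j$, so $e_iu=q_i^{-a_{ij}-2s}ue_i$. Hence $e_i$ drops out of the next factor, and the final result is the second term. ∎

**Lemma 2.2.** *Let $V$ be an $A$-module, and put $V_i(\theta)=\ker(x_i-\theta)$.*

(a) *For $\theta\ne0$ and $j\ne i$ we have $x_jV_i(\theta)\subseteq\sum_{r=0}^{-a_{ij}}V_i(q_i^{a_{ij}+2r}\theta)$.*

(b) *There is a functorial decomposition into submodules $V=\bigoplus_{S\subseteq I}V^S$, where on $V^S$ the operator $x_i$ is invertible for $i\in S$ and nilpotent for $i\notin S$.*

(c) *If $V^S\neq0$, then either $S$ is independent, or the type is $A_1^{(1)}$ and $S=I$.*

*In particular, $V$ is regular if and only if only independent sets $S$ occur.*

*Proof.* (a) Apply (1) to a vector in $V_i(\theta)$, and note that the scalars $q_i^{a_{ij}+2r}\theta$ are distinct.

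(b) Let $p(\ell,\rho)$ be the product in (1), and put $n=1-a_{ij}$. In $\mathbb K[\ell,\rho]$ we have $\ell^{nN}\in(p,\rho^N)$ and $\rho^{nN}\in(p,\ell^N)$. Therefore $x_i^{nN}x_j\in Ax_i^N$ and $x_jx_i^{nN}\in x_i^NA$. Taking $N=\dim V$ shows that both parts of the Fitting decomposition of $x_i$ are submodules. Apply this to each $i$ in turn.

(c) Passing to a submodule, assume that $V=V^S$ is irreducible. Let $i,j\in S$ be distinct. By (a), $V=\bigoplus_nV_i(\theta q_i^n)$ for some $\theta\ne0$. Likewise $x_j$ is diagonalizable with eigenvalues in a set $\theta'q_j^{\mathbb Z}$. These eigenvalues have distinct squares, so $x_j$ is a polynomial in $x_j^2$.

If $a_{ij}$ were odd, then by (a) $x_j$ would reverse the parity of $n$, while every polynomial in $x_j^2$ would preserve it. This would force $x_j=0$. So $a_{ij}$ is even, and by symmetry so is $a_{ji}$. Now use (K2). ∎

### 2.2. Strings

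Consider $\mathbb Z$-graded spaces equipped with an operator $E$ of degree 2. A *morphism* is a degree-preserving linear map commuting with $E$. A *string* is such a space with a basis $v,Ev,\dots,E^mv$, where $v$ is homogeneous and $E^{m+1}v=0$. Its *centre* is the integer $\deg v+m$.

Every finite-dimensional such space $X$ is a direct sum of strings. Call $X$ *Lefschetz* if $E^n:X_{-n}\to X_n$ is bijective for all $n\ge0$. Equivalently, all its strings have centre 0. Fix $i$, and let $K$ act as $q_i^n$ in degree $n$. We use four standard facts.

* **(L1)** $X$ is Lefschetz if and only if $E,K$ extend to an action of $U_{q_i}(\mathfrak{sl}_2)$. The operator $F$ is then unique, and it kills every $v\in X_{-n}$ with $n\geq 0$ and $E^{n+1}v=0$. Morphisms between Lefschetz spaces commute with $F$.
* **(L2)** An extension of Lefschetz spaces is Lefschetz.
* **(L3)** Every morphism from a string to a string with larger centre is zero.
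* **(L4)** If $T$ is Lefschetz and $Z$ is a string of centre $s$, then $T\otimes Z$, with the operator $E\otimes1+K\otimes E$, is a direct sum of strings of centre $s$.

Fact (L1) follows from the classification and complete reducibility of type 1 modules, which hold over any field [J, Ch. 2]. Fact (L2) is the five lemma. For (L3), a nonzero morphism forces both end degrees of the target to be at most the corresponding end degrees of the source. For (L4), shift the grading of $Z$ by $-s$ and use (L1) and the coproduct.

**Lemma 2.3.** *Fix $i$. Let $V$ be a possibly infinite-dimensional $A$-module, $\mathbb Z$-graded so that $\deg x_j=a_{ij}$ for all $j$, and equip it with $E=x_i$. Let $f:Z\to V$ be a morphism from a string of centre $s$, and let $j\ne i$. Then there is a morphism from a direct sum of strings of centre $s$ to $V$ whose image contains $x_jf(Z)$ and is contained in $\sum_lx_lV$.*

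*Consequently, the sum $V\langle s\rangle$ of the images of all morphisms from strings of centre $s$ to $V$ is an $A$-submodule.*

*Proof.* Put $x_{j,0}=x_j$ and $x_{j,r+1}=x_ix_{j,r}-q_i^{a_{ij}+2r}x_{j,r}x_i$. By (1), $x_{j,1-a_{ij}}=0$. Let $T$ be the string of centre 0 with basis $\tau_r=E^r\tau_0$ $(0\le r\le-a_{ij})$. The recursion says exactly that
$$T\otimes Z\to V,\qquad \tau_r\otimes z\mapsto x_{j,r}f(z),$$
is a morphism. Apply (L4). ∎

### 2.3. Constructing $U$-modules

For $X,X'\in\mathcal C$, the Hopf structure of $U$ makes $\operatorname{Hom}_{\mathbb K}(X,X')$ an object of $\mathcal C$, with
$$K_i\cdot f=K_ifK_i^{-1},\qquad E_i\cdot f=(E_if-fE_i)K_i^{-1},\qquad F_i\cdot f=F_if-K_i^{-1}fK_iF_i. \tag{2}$$
The same formulas apply to $U_{q_i}(\mathfrak{sl}_2)$-modules.

For $J\subseteq I$, a *$J$-graded module* is a $\mathbb Z^J$-graded $A$-module in which each $x_j$ has degree $(a_{ij})_{i\in J}$. It is *graded-simple* if it is nonzero and has no proper nonzero graded submodule. Part (b) below is essentially Bowman's theorem [B]. We include a proof valid in all characteristics.

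**Lemma 2.4.** *Let $X$ be an $I$-graded module.*

(a) *Suppose that for each $i$ the space $X$, graded by the $i$th coordinate and equipped with $x_i$, is Lefschetz. Then $X$ is in a unique way an object of $\mathcal C$ with $E_i=x_i$ and with the given grading as its weight grading. Degree-preserving $A$-linear maps between such modules are $U$-linear. This also holds over extension fields of $\mathbb K$.*

(b) *If $X$ is graded-simple, then the hypothesis of (a) holds after a shift of the grading.*

*Proof.* (a) The grading defines $K_i$. Applying (L1) to each summand $\bigoplus_nX_{\mu+n\alpha_i}$ defines $F_i$, of degree $-\alpha_i$. Uniqueness and functoriality follow from (L1).

It remains to check $[E_j,F_i]=0$ and $\operatorname{Ser}_{ij}(F)=0$ for $i\ne j$. Let $U_{q_i}(\mathfrak{sl}_2)$ act on $\operatorname{End}X$ by (2). The element $f=E_jK_j^{-1}$ has degree $a_{ij}$, and by (1)
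$$E_i^{1-a_{ij}}\cdot f=\operatorname{Ser}_{ij}(E)K_j^{-1}K_i^{a_{ij}-1}=0.$$
By (L1), $0=F_i\cdot f=[F_i,E_j]K_j^{-1}$. Exchanging $i$ and $j$ gives $E_i\cdot F_j=0$. Thus $F_j$ is killed by $E_i$ and has degree $-a_{ij}$, so $0=F_i^{1-a_{ij}}\cdot F_j=\operatorname{Ser}_{ij}(F)$.

(b) Fix $i$, and decompose $X$ into strings for $x_i$ with $\mathbb Z^I$-homogeneous bases. Let $s$ be the least centre. By (L3), $X\langle s\rangle$ is the sum of the chosen strings of centre $s$, so it is $\mathbb Z^I$-graded. By Lemma 2.3 it is a submodule, hence equals $X$. Subtract $s$ from the $i$th coordinate of all degrees, and do this for each $i$. ∎

For $X\in\mathcal C$, put $X^U=\{v\in X:E_iv=0\text{ for all }i\}$.

**Lemma 2.5.** *All weights of $X\in\mathcal C$ have level 0. The space $X^U$ lies in $X_0$ and is killed by all $F_i$. Moreover $(X/X^U)^U=0$.*

*Proof.* The weight spaces of a fixed level span a submodule $Y$. By $\mathfrak{sl}_2$-symmetry, $\sum_\mu\mu_i\dim Y_\mu=0$ for every $i$. Hence the level is 0 if $Y\ne0$.

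The space $X^U$ is spanned by weight vectors, and their weights satisfy $\mu_i\ge0$ for all $i$. Level 0 forces $\mu=0$, and (L1) gives $F_iX^U=0$.

Finally, an element of $(X/X^U)^U$ has a representative $v\in X_0$. Then $E_iv\in X_{\alpha_i}\cap X_0=0$ for all $i$, so $v\in X^U$. ∎

## 3. Irreducible modules

The *weight* of a word $w=x_{j_1}\cdots x_{j_r}$ is $\operatorname{wt}(w)=\alpha_{j_1}+\dots+\alpha_{j_r}$. We write $\operatorname{wt}_i(w)$ for its $i$th coordinate. The empty word is allowed. The next lemma is a form of a familiar property of $U_q^+$; compare [L, Ch. 38].

**Lemma 3.1.** *If $\operatorname{wt}_i(w)>0$, then in $A$ the word $w$ is a linear combination of words $x_iw'$ and $w'x_i$, where each $w'$ is shorter than $w$ and has weight $\operatorname{wt}(w)-\alpha_i$.*

*Proof.* Grade $M=A/Ax_i$ by $\operatorname{wt}_i$. Its generator spans a string of centre 0, so $M=M\langle0\rangle$ by Lemma 2.3. In a string of centre 0, every vector of positive degree lies in the image of $E$. Hence $w\in x_iA+Ax_i$. Now use that $A$ is graded by length and by weight. ∎

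**Lemma 3.2.** *Let $V$ be an $A$-module such that $S=\{j:x_j\text{ is not nilpotent on }V\}$ is independent. Let $\Omega$ be the set of words acting on $V$ as nonzero operators.*

(a) *If $i\in S$, then $\operatorname{wt}_i$ is bounded below on $\Omega$.*

(b) *If $S=\emptyset$, then every $\operatorname{wt}_i$ is bounded on $\Omega$.*

*Proof.* Choose $N\ge1$ with $x_j^NV=0$ for all $j\notin S$. Suppose that $j\notin S$ and $\operatorname{wt}_j(w)\ge4N$. Applying Lemma 3.1 $2N$ times writes $w$ as a combination of words $x_j^aw'x_j^b$ with $a+b=2N$. So $w\notin\Omega$.

Now let $w\in\Omega$. If $\operatorname{wt}_s(w)>0$ for some $s\in S$, Lemma 3.1 gives a shorter word in $\Omega$ of weight $\operatorname{wt}(w)-\alpha_s$. Repeating this as long as possible, we obtain
$$\operatorname{wt}(w)=\nu+\sum_{s\in S}n_s\alpha_s,\qquad n_s\ge0,$$
where $\nu$ is the weight of a word in $\Omega$ and $\nu_s\le0$ for all $s\in S$.

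By the first paragraph, all coordinates of $\nu$ are less than $4N$. Since $\nu$ has level 0 and all $a_i^\vee$ are positive, $\nu$ lies in a finite set independent of $w$. This proves (b). For $i\in S$, independence gives $\operatorname{wt}_i(w)=\nu_i+2n_i\ge\nu_i$, which proves (a). ∎

We now construct the weight grading one coordinate at a time.

**Lemma 3.3.** *Let $V$ be a graded-simple $J$-graded module whose set $S$, defined as in Lemma 3.2, is independent. Let $i\notin J$, and assume that $i\in S$ or $S=\emptyset$. Then there are a scalar $c$, nonzero exactly when $i\in S$, and a decomposition $V=\bigoplus_{n\in\mathbb Z}W_n$ into $J$-graded subspaces, such that*
$$x_jW_n\subseteq W_{n+a_{ij}}\quad(j\ne i),\qquad (x_i-cq_i^n)W_n\subseteq W_{n+2}. \tag{3}$$
*Let $k$ act on $W_n$ as $q_i^n$. Replacing $x_i$ by $x_i-ck$ gives a graded-simple $(J\cup\{i\})$-graded module, whose non-nilpotent generators are indexed by $S\setminus\{i\}$.*

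*Proof.* Put
$$G_n=\sum_{\operatorname{wt}_i(w)\le n}wV .$$
These $J$-graded subspaces increase with $n$. They satisfy $G_0=V$ and $x_jG_n\subseteq G_{n+a_{ij}}$ for all $j$, including $j=i$. By Lemma 3.2, $G_n=0$ for $n\ll0$.

We define a second family of $J$-graded subspaces $H_n$.

* If $i\in S$, then $x_i$ has $J$-degree 0, because it is not nilpotent. Its eigenspaces are therefore $J$-graded. Choose a nonzero eigenvalue $c$, and put $H_n=\sum_{r\ge0}V_i(cq_i^{n+2r})$.
* If $S=\emptyset$, put $c=0$ and $H_n=\sum_{\operatorname{wt}_i(w)\ge n}wV$.

In both cases $H_0\ne0$, $H_n=0$ for $n\gg0$, and the family $(H_n)$ satisfies the inclusions (3). This uses Lemma 2.2(a) in the first case and Lemma 3.2(b) in the second.

There is therefore a least integer $p$ such that $G_{n+p}\cap H_n\ne0$ for some $n$. Put $W_n=G_{n+p}\cap H_n$. These subspaces satisfy (3), so their sum is a nonzero graded submodule and equals $V$. The sum is direct because, by minimality of $p$,
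$$\Bigl(\sum_{m<n}W_m\Bigr)\cap W_n\subseteq G_{n+p-1}\cap H_n=0 .$$

Put $x_i'=x_i-ck$ and $x_j'=x_j$ for $j\ne i$. These operators have the required $(J\cup\{i\})$-degrees, and $x_i'$ is nilpotent. For the grading $(W_n)$, the operator $\operatorname{Ser}_{lm}(x')$ is the component of $\operatorname{Ser}_{lm}(x)$ of highest possible degree, so it vanishes. Finally, a $(J\cup\{i\})$-graded subspace stable under all $x'_j$ is stable under $k$, hence under all $x_j$. So the new module is graded-simple. ∎

**Proposition 3.4.** *Let $V=V^S$ be irreducible, with $S$ independent. Then $V\cong L_c$ for some irreducible $L\in\mathcal C$ and some $c$ with $\{i:c_i\neq0\}=S$.*

*Proof.* Start with $J=\emptyset$. Apply Lemma 3.3 successively to the elements of $S$, and then to the remaining elements of $I$. We obtain a graded-simple $I$-graded module on the space $V$, with generators $E_i$ say, such that $x_i=E_i+c_ik_i$. Here $k_i$ acts as $q_i^{\mu_i}$ in degree $\mu$, and $c_i\ne0$ exactly for $i\in S$.

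By Lemma 2.4, a shift of the grading makes this module an object $L$ of $\mathcal C$. The shift only multiplies each $c_i$ by a power of $q_i$. Since $U$-submodules are graded, $L$ is irreducible. ∎

## 4. Uniqueness of Jordan decompositions

Given an independent set $S$, put $\lambda(\mu)=\sum_{s\in S}\mu_s$ for $\mu\in\mathbb Z^I$. Then
$$\lambda(\alpha_j)=2\qquad(j\in S). \tag{4}$$

**Lemma 4.1.** *Let $S$ be independent, and let $Z\in\mathcal C$ satisfy $Z^U=0$. Let $\phi_j,\psi_j$ $(j\in I)$ be simultaneously triangularizable $U$-endomorphisms of $Z$, nilpotent for $j\notin S$. If $f\in Z$ satisfies $(E_j+\phi_jK_j-\psi_j)f=0$ for all $j$, then $f=0$.*

*Proof.* We use induction on $\dim Z$, and may assume $Z\ne0$. Let $Z_1\ne0$ be a joint eigenspace of the $\phi_j,\psi_j$, with eigenvalues $\beta_j,\gamma_j$. It is a $U$-submodule. The maps $\phi_j-\beta_j$ and $\psi_j-\gamma_j$ embed $Z/Z_1$, as a $U$-module, in a direct sum of copies of $Z$. Hence $(Z/Z_1)^U=0$, and by induction $f\in Z_1$.

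Thus $(E_j+\beta_jK_j-\gamma_j)f=0$, with $\beta_j=\gamma_j=0$ for $j\notin S$. Suppose $f\neq 0$. Grade $Z$ by $\lambda$, and let $f'$ be the top nonzero component of $f$. For $j\in S$, (4) gives $E_jf'=0$. For $j\notin S$ we have $E_jf=0$, and so again $E_jf'=0$. Then $f'\in Z^U=0$, a contradiction. ∎

**Proposition 4.2.** *Let $V,V'$ be regular modules equipped with Jordan decompositions, with endomorphisms $y_j,y_j'$. Every $A$-linear map $f:V\to V'$ is $U$-linear and satisfies $y_j'f=fy_j$.*

*Proof.* Apply Lemma 2.2(b) to the tuple $y$. The resulting summands of $V$ are stable under $U$ and $y$. For the grading by the $i$th weight coordinate, $x_i=E_i+y_iK_i$ is block triangular with diagonal blocks $q_i^ny_i$. So on each summand $x_i$ is invertible or nilpotent according as $y_i$ is. These summands are therefore the $V^S$. The same holds for $V'$. Since $f$ respects these decompositions, we may assume $V=V^S$ and $V'=(V')^S$ for one independent set $S$.

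Let $\mathcal H=\operatorname{Hom}_{\mathbb K}(V,V')$ with the action (2). The maps $\phi_j(h)=y_j'h$ and $\psi_j(h)=hy_j$ are simultaneously triangularizable $U$-endomorphisms of $\mathcal H$, nilpotent for $j\notin S$. Multiplying $x_jf=fx_j$ on the right by $K_j^{-1}$ gives
$$E_j\cdot f+\phi_j(K_j\cdot f)-\psi_j(f)=0 .$$
By Lemma 2.5 we can apply Lemma 4.1 to $\mathcal H/\mathcal H^U$, and we find $f\in\mathcal H^U$. By Lemma 2.5 and (2), $f$ is $U$-linear. The displayed equation now reads $y_j'f=fy_j$. ∎

## 5. Existence of Jordan decompositions

We need a vanishing statement for first cohomology. Its proof is a reduction to rank one, in the spirit of Demazure's proof of Bott's theorem.

**Lemma 5.1.** *Let $X\in\mathcal C$ satisfy $X^U=0$. For each $l$, let $z_l\in X$ have no component of weight $\alpha_l$. Extend $E_l$ to $X\oplus\mathbb Kv$ by $E_lv=z_l$, and suppose that the extended operators satisfy the Serre relations. Then there is $u\in X$, with no component of weight 0, such that $z_l=E_lu$ for all $l$.*

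*Proof.* The hypothesis is linear in $(z_l)$ and compatible with weights. We may therefore assume that $z_l\in X_{\mu+\alpha_l}$ for all $l$, with one fixed $\mu\ne0$, and that some $z_l$ is nonzero. Give $v$ the weight $\mu$. By Lemma 2.5, $\mu$ has level 0, so $\mu_i=-m<0$ for some $i$.

The map $E_i^m:X_\mu\to X_{\mu+m\alpha_i}$ is bijective. Choose $u\in X_\mu$ such that $v'=v-u$ satisfies $E_i^mv'=0$. For the grading by the $i$th coordinate, the span of the vectors $E_i^rv'$ is then the image of a string of centre $-1$.

Let $j\ne i$. By Lemma 2.3, all vectors $E_jE_i^rv'$ lie in the image of a morphism from a sum of strings of centre $-1$ into $X$. Since $X$ is Lefschetz, (L3) gives $E_jE_i^rv'=0$.

Consequently the last nonzero vector $E_i^rv'$ is killed by every $E_l$. If $r\ge1$, it lies in $X^U=0$, which is impossible. So $r=0$, and $E_lv'=0$ for all $l$. ∎

**Proposition 5.2.** *Every regular module $V$ has a Jordan decomposition.*

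*Proof.* We may assume $V=V^S$ with $S$ independent.

**Step 1: degeneration.** Choose a composition series $0=M_0\subset\dots\subset M_m=V$. By Proposition 3.4, $M_p/M_{p-1}\cong (L^p)_{c^p}$, where $L^p\in\mathcal C$ and $c^p_j=0$ for $j\notin S$. Choose a vector space splitting $V=\bigoplus_pL^p$. It gives a block diagonal action of $U$, by operators $E_j^0,F_j^0,K_j$.

Let $\mathcal B\subseteq\operatorname{End}V$ be the algebra of maps preserving every $M_p$. Let $\mathcal N$ be its ideal of maps sending each $M_p$ into $M_{p-1}$. Let $C_j$ act on $L^p$ as the scalar $c_j^p$. Then
$$x_j\in E_j^0+C_jK_j+\mathcal N,\qquad C_j=0\quad(j\notin S).$$

Let $t$ be an indeterminate and $N$ a large integer. Let $g$ act on $L^p_\mu$ as $t^{\lambda(\mu)+Np}$, and put
$$x_j(t)=t^{\lambda(\alpha_j)}g^{-1}x_jg .$$
This operation preserves the Serre relations. It fixes $E_j^0$ and, by (4), multiplies $C_jK_j$ by $t^2$. For $N$ large it maps $\mathcal N$ into $t\mathcal N[t]$.

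Call a tuple $z$ in $\mathcal B[[t]]$ *admissible* if it satisfies the Serre relations and
$$z_j\in E_j^0+t^2C_jK_j+t\mathcal N[[t]] .$$
Thus $x(t)$ is admissible. Conjugation by elements of $1+t\mathcal N[[t]]$ preserves admissibility.

Conjugation by the $K_l$ decomposes $\mathcal B$ and $\mathcal N$ into weight spaces. For admissible $z$, let $E_j$ be the component of $z_j$ of weight $\alpha_j$, and define $y_j$ by $z_j=E_j+y_jK_j$. Then
$$E_j\in E_j^0+t\mathcal N[[t]],\qquad y_j\in t^2C_j+t\mathcal N[[t]],$$
and $y_j$ has no component of weight $\alpha_j$. All commutators $[y_j,E_l]$ and $[y_j,K_l]$ lie in $t\mathcal N[[t]]$. Call $z$ *$k$-split* if they all lie in $t^k\mathcal N[[t]]$. Every admissible tuple is 1-split.

**Step 2: if $z$ is $k$-split, with $k\geq 1$, then $(1+u)z(1+u)^{-1}$ is $(k+1)$-split for some $u\in t^k\mathcal N$.**

Work in the finite-dimensional algebra $\mathcal P=\mathcal B[t]/(t^{k+1})$. Put $K_{ij}=K_i^{1-a_{ij}}K_j$ and $\beta_{ij}=(1-a_{ij})\alpha_i+\alpha_j$. The $i$th coordinate of $\beta_{ij}$ is $2-a_{ij}$, so $\beta_{ij}\ne0$.

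Expand $\operatorname{Ser}_{ij}(E+yK)$ by degree in $y$. In a monomial with at least two factors $y$, we may move each $y$ past the $E$'s and $K$'s, because the commutator is divisible by $t^k$ and the other factor $y$ is divisible by $t$. By the formal identity of Lemma 2.1, these monomials sum to $\operatorname{Ser}_{ij}(y)K_{ij}$. Hence
$$0=\operatorname{Ser}_{ij}(E)+D_{ij}+\operatorname{Ser}_{ij}(y)K_{ij}, \tag{5}$$
where $D_{ij}$ is the part linear in $y$.

By the same divisibility argument, $\operatorname{Ser}_{ij}(y)$ commutes with all $E_l$ and $K_l$. In particular it has weight 0. The term $D_{ij}$ has no component of weight $\beta_{ij}$, since $y_l$ has none of weight $\alpha_l$. Taking the component of weight $\beta_{ij}$ in (5) gives $\operatorname{Ser}_{ij}(E)=0$.

Left multiplication by the $K_l$ and $E_l$ therefore makes $\mathcal P$ an $I$-graded module. Each quotient $t^r\mathcal P/t^{r+1}\mathcal P\cong\mathcal B$ is an object of $\mathcal C$ through $E^0_l,F^0_l,K_l$. By (L2) and Lemma 2.4(a), $\mathcal P$ is an object of $\mathcal C$, and its operators $F_l$ commute with right multiplications. So each $F_l$ is left multiplication by an element of $\mathcal P$.

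Formulas (2) now define an adjoint action of $U$ on $\mathcal P$. Call this module $\mathcal H\in\mathcal C$. Two-sided ideals of $\mathcal P$ are submodules of $\mathcal H$, and $\operatorname{Ser}_{ij}(y)\in\mathcal H^U$.

Define operators $\tilde E_l$ on $\mathcal H\oplus\mathbb Kv$ by $\tilde E_lf=E_l\cdot f$ and $\tilde E_lv=y_l$. Put $\xi_{ij}=\operatorname{Ser}_{ij}(\tilde E)v\in\mathcal H$. We claim that
$$D_{ij}=\xi_{ij}K_{ij}. \tag{6}$$
Indeed, by (2), the map
$$(\mathcal H\oplus\mathbb Kv)\otimes\mathcal P\to\mathcal P[\epsilon]/(\epsilon^2),\qquad (f+av)\otimes b\mapsto(a+\epsilon f)b,$$
intertwines $1\otimes E_l+\tilde E_l\otimes K_l$ with left multiplication by $E_l+\epsilon y_lK_l$. Here $E_l,K_l$ act on the second tensor factor by left multiplication. Apply Lemma 2.1 to the former operators, evaluate at $v\otimes1$, and compare coefficients of $\epsilon$. This gives (6).

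By (5) and (6), $\xi_{ij}=-\operatorname{Ser}_{ij}(y)\in\mathcal H^U$. So Lemma 5.1 applies to $\mathcal H/\mathcal H^U$ and the images of the $y_l$. It gives $u\in\mathcal H$, with no component of weight 0, such that
$$y_l-E_l\cdot u\in\mathcal H^U\qquad\text{for all }l. \tag{7}$$

We check that $u\in t^k\mathcal N$. Put $\mathcal H'=\mathcal H/t^k\mathcal N$. Since $z$ is $k$-split, the images of the $y_l$ lie in $(\mathcal H')^U$. By (7), so do the images of the $E_l\cdot u$. By Lemma 2.5, the image of $u$ lies in $(\mathcal H')^U\subseteq\mathcal H'_0$. As $u$ has no component of weight 0, this image is zero.

Finally, in $\mathcal P$ we have
$$(1+u)z_l(1+u)^{-1}=z_l+[u,E_l]=E_l+(y_l-E_l\cdot u)K_l .$$
By (7), the elements $y_l-E_l\cdot u$ have weight 0 and commute with all $E_j$. So the conjugated tuple is $(k+1)$-split.

**Step 3: passage to the limit.** Iterate Step 2, starting from $x(t)$. The products of the conjugating elements converge $t$-adically to some $h\in1+t\mathcal N[[t]]$. We obtain
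$$h\,x_j(t)\,h^{-1}=E_j+y_jK_j,$$
where now each $y_j$ commutes exactly with all $E_l$ and $K_l$. Lemma 2.1 gives $\operatorname{Ser}_{ij}(E)+\operatorname{Ser}_{ij}(y)K_{ij}=0$. The two terms have different weights, so both vanish.

Over $\mathbb K((t))$ the $E_j$ satisfy the Lefschetz conditions, since the relevant determinants are nonzero at $t=0$. Lemma 2.4(a) supplies operators $F_j$.

We now undo the degeneration. Multiply $E_j$ and $y_j$ by $t^{-\lambda(\alpha_j)}$, multiply $F_j$ by $t^{\lambda(\alpha_j)}$, and conjugate all operators by $gh^{-1}$. The result is a solution over $\mathbb K((t))$ of the following conditions on matrices $E_j,F_j,K_j^{\pm1},y_j$:

* the defining relations of $U$ hold, and $\prod_{|n|\le n_0}(K_j-q_j^n)=0$ for a fixed large $n_0$;
* the $y_j$ satisfy the Serre relations and commute with all $E_l,F_l,K_l$;
* $y_j-C_j$ maps each $M_p$ into $M_{p-1}$;
* $E_j+y_jK_j=x_j$.

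These conditions form a finite system of polynomial equations with coefficients in $\mathbb K$. It has a solution over an extension field, so by the Nullstellensatz it has one over $\mathbb K$. Such a solution is a Jordan decomposition of $V$; the third condition makes the $y_j$ simultaneously triangularizable. ∎

**Proof of Theorem B.** Existence is Proposition 5.2. Proposition 4.2 gives the nontrivial direction of the statement about maps. Applied to the identity map, it gives uniqueness.

For the last assertion, let $R$ be the image of $A$ in $\operatorname{End}V$. As a left $A$-module, $R$ embeds in a sum of copies of $V$, so it is regular. The operators of its Jordan decomposition commute with right multiplications, so they are left multiplications by elements of $R$. Functoriality for the maps $R\to V$, $r\mapsto rv$, shows that the same elements give the Jordan decomposition of $V$. ∎

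**Proof of Theorem A.** By Lemma 2.2 and Proposition 3.4, every regular irreducible module is on the list, and outside type $A_1^{(1)}$ all modules are regular.

Conversely, let $L$ be irreducible and let $c$ have independent support. Then $c$ satisfies the Serre relations. The module $L_c$ is regular, since $x_i=E_i$ is nilpotent whenever $c_i=0$. Its Jordan decomposition is given by $L$ and $y_i=c_i$. By Theorem B, its $A$-submodules are $U$-submodules, so it is irreducible. Also by Theorem B, an isomorphism $L_c\cong L'_{c'}$ is $U$-linear and forces $c=c'$. ∎

## 6. Proof of Theorem C

After rescaling we may assume $c=(1,1)$. Commuting operators satisfy the cubic Serre relations, so by Lemma 2.1 each triple defines an $A$-module. The triple has a filtration by subtriples whose quotients are irreducible $U$-modules with $y_0=y_1=1$. By [IT1], the $A$-module lies in the second category.

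Conversely, let $V$ lie in the second category. By [IT1], its composition factors are modules $L_{(1,1)}$ with $L$ satisfying $(*)$.

Write $x_i=s_iu_i$ for the usual multiplicative decomposition into semisimple and unipotent parts. For $j\ne i$, formula (1) says that $x_j$ is killed by $\prod_{r=-1}^{1}(\operatorname{Ad}x_i-q^{2r})$. So $x_j$ is a sum of eigenvectors of $\operatorname{Ad}x_i$, and is fixed by its unipotent part $\operatorname{Ad}u_i$. Hence $u_0,u_1$ are commuting $A$-endomorphisms of $V$, and $(s_0,s_1)$ satisfies the Serre relations.

By Lemma 2.2(a), the sums of the eigenspaces $\ker(s_0-q^n)$ over even $n$ and over odd $n$ are submodules. We treat them separately, and let $n$ range over the relevant parity. Put
$$H_n=\sum_{r\ge0}\ker(s_0-q^{n+2r}),\qquad G_n=\sum_{r\ge0}\ker(s_1-q^{-n+2r}).$$
These are exact functors of $V$. For $V=L_{(1,1)}$, let $L(n)$ be the $q^n$-eigenspace of $K_0$. Triangularity gives $H_n=\bigoplus_{m\ge n}L(m)$ and $G_n=\bigoplus_{m\le n}L(m)$. By induction on length, $V=G_n\oplus H_{n+2}$ in general. It follows that $V=\bigoplus_nV_n$, where $V_n=G_n\cap H_n$. Lemma 2.2(a) gives
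$$(s_0-q^n)V_n\subseteq V_{n+2},\qquad (s_1-q^{-n})V_n\subseteq V_{n-2}.$$

Let $K_0=K_1^{-1}$ act on $V_n$ as $q^n$. By Lemma 2.1 with $y=(1,1)$, the operators $s_i-K_i$ satisfy the Serre relations. The $u_i$ commute with all $s_j$ and $K_j$. So the operators $E_i=u_i(s_i-K_i)$ also satisfy the Serre relations, and $x_i=E_i+u_iK_i$.

The construction is functorial, and on each $L_{(1,1)}$ it returns the given $E_i,K_i$. By (L2) and Lemma 2.4(a), $V$ becomes an object of $\mathcal C$ with composition factors $L$, and all $A$-linear maps are $U$-linear. Taking $y_i=u_i$ gives the required triple, functorially in $V$.

Finally, for any triple defining $V$, triangularity shows that its weight spaces are the spaces $G_n\cap H_n$. Then $E_i$ and $y_iK_i$ are the homogeneous components of $x_i$, and the $F_i$ are determined by (L1). So the triple is unique. ∎

## 7. Necessity of the hypotheses

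**Regularity cannot be dropped from Theorem B.** In type $A_1^{(1)}$ and characteristic 0, take the two-dimensional $L$ that violates $(*)$ for $c=(1,1)$. By [IT1], $L_c$ is reducible, hence triangularizable. It therefore has a second Jordan decomposition, with trivial $U$-action and $y_i=x_i$. Our theorems do not describe extensions between NonNil modules of different types.

**Theorems A and B fail for general indefinite Cartan matrices.** Take $I=\{0,1\}$ and $a_{01}=a_{10}=-3$. The two off-diagonal $2\times2$ matrix units satisfy the Serre relations and act irreducibly.

On the other hand, $U$ acts trivially on every $X\in\mathcal C$. Each $E_j$ lowers $\mu_0+\mu_1$ by 1, so a weight minimizing $\mu_0+\mu_1$ is dominant. Hence $\mu_0+\mu_1\ge0$ for all weights. The weights, counted with multiplicity, sum to zero, so equality always holds and $E_j=0$. Thus the two-dimensional module above has no Jordan decomposition.
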